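\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathrm{K}}
\newcommand{\KD}{\mathrm{KD}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Sf}{\mathrm{S4}}
\newcommand{\Sd}{\mathrm{S4.2}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\fsat}[2]{#1\text{-}\mathsf{FSAT}(#2)}
\newcommand{\csat}[2]{#1\text{-}\mathsf{CSAT}(#2)}
\newcommand{\ite}{\mathrm{if}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Err}{\mathit{Err}}
\newcommand{\Bad}{\mathit{Bad}}

\title{Satisfiability for Arbitrary Modal Connectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Hemaspaandra, Schnoor, and Schnoor classified modal satisfiability by the propositional operators allowed, and proposed to generalize the modal operators as well. We allow any finite set of modal formulas as connectives, next to the Boolean ones. For S4.2 we classify all of these problems: each is NP-complete or PSPACE-complete, and one can decide which. For K, KD, and T the answer is the opposite. Every polynomial-time Turing degree between NP and PSPACE is the degree of Boolean logic with one additional modal connective, and no other degree occurs. For S4 the hardness criterion found for S4.2 remains valid, but some fragments that escape it are $\Sigma_2^p$-complete. All results hold for formulas and for circuits.
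\end{abstract}

\section{Introduction}

Modal logics are used in computer science to describe knowledge, time, and the behavior of programs, and most of these uses rest on a satisfiability test. Ladner proved that this test is PSPACE-complete for K, T, and S4, and NP-complete for S5 \cite{lad77}. Applications seldom need the whole logic, so much work has gone into locating the source of this cost.

One line of work varies the frames. Among the usual epistemic logics, for instance, the Euclidean axiom separates NP from PSPACE \cite{hr07}. Another line varies the operators. Lewis classified propositional satisfiability for every finite set of Boolean connectives \cite{lew79}, and Hemaspaandra treated the subsets of the standard modal and Boolean operators \cite{hem01}. Hemaspaandra, Schnoor, and Schnoor then classified satisfiability in K and KD for every finite set of Boolean functions combined with $\Box$, $\Diamond$, or both \cite{hss}. Their paper closes by suggesting that the modal operators be generalized too.

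The natural way to do so is to let any modal formula serve as a connective. Familiar examples are contingency, $\Diamond x\wedge\Diamond\neg x$, and belief defined from knowledge as $\Diamond\Box x$ in S4.2 \cite{sta06}. Fragments generated by arbitrary formulas go back to Kuznetsov and Ra\c{t}\u{a}, who studied their expressive power \cite{kuz71,rat83}. A recent survey by Bezhanishvili, ten Cate, Ganguly, and Meier \cite{bcgm} brings the two traditions together. It contrasts these general fragments with the simple ones of \cite{hss}, for which many dichotomies are known. We are not aware of an earlier complexity classification of the general fragments of a PSPACE-complete logic.

We study the general fragments that contain the Boolean connectives. Their satisfiability problems lie between NP and PSPACE. Ladner's results, and Vardi's for non-normal modalities \cite{var89}, suggest that only the two extremes occur.

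For S4.2 this is true. Either every connective can be written with the belief operator $\Diamond\Box$, and the problem is NP-complete, or the problem is PSPACE-complete. The hardness proof assumes almost nothing about the connective. It rests on the fact that a formula can change its truth value only boundedly often along a chain of worlds with the same valuation.

For K, KD, and T it is as false as it can be. For every problem $A$ between NP and PSPACE there is one modal formula such that Boolean logic with this connective is Turing equivalent to $A$. Bodirsky and Grohe proved a theorem of this kind for constraint satisfaction over infinite domains \cite{bg08}. The difficulty in our setting is that a fragment is closed under substitution and under all Boolean operations. We cannot prescribe how the connectives are combined, so we must show that no unintended combination is harder than $A$.

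The logic S4 lies in between. Our hardness criterion applies to it, but we also find a $\Sigma_2^p$-complete fragment. Thus, unless the polynomial hierarchy collapses, the dichotomy fails for each of K, KD, T, and S4.

We borrow three devices. The abbreviations in Section~\ref{sec:pspace} play the role of the auxiliary variables in Statman's reduction \cite{sta79}. Section~\ref{sec:all} uses selection semantics in the style of Chellas \cite{che75}, and a variant of the known simulation of non-normal operators by normal ones \cite{gh96,kw99}.

Section~\ref{sec:prel} fixes the definitions. Section~\ref{sec:sat} states and proves the classification theorems. Section~\ref{sec:val} transfers them to validity, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prel}

\subsection{Modal Logic}

We use uni-modal logic with its Kripke semantics. As in \cite{hss}, we name a logic by its class of frames. The class K contains all frames, KD the serial ones, T the reflexive ones, and S4 the reflexive and transitive ones. The class S4.2 consists of the S4-frames in which any two successors of a world have a common successor.

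In an S4-frame we write $\le$ for the successor relation. A \emph{cluster} is a maximal set of worlds that all see each other. A cluster is \emph{final} if it sees no other cluster, and its worlds are then called final as well. We use the following standard facts \cite{cz97}. Bounded morphisms and generated submodels preserve truth. A formula satisfiable in S4 or S4.2 is true at a least world of a finite model of the same logic. In the case of S4.2, this model has exactly one final cluster.

\subsection{Generalized Formulas and Circuits}

A \emph{connective} is a modal formula $f(x_1,\dots,x_n)$. Let $\Phi$ be a finite set of connectives. The \emph{$\Phi$-formulas} are built from variables using $\wedge$, $\neg$, $0$, $1$, and the members of $\Phi$. Here $f(t_1,\dots,t_n)$ means the result of substituting $t_j$ for $x_j$ in $f$. The operator $\Diamond$ is not available unless $\Phi$ defines it. A \emph{$\Phi$-circuit} is a directed acyclic graph with the same kinds of gates, and it stands for the formula obtained by unfolding it. Other Boolean operators, such as the exclusive-or $\oplus$, are abbreviations. A formula is \emph{propositional} if it has no modal operators.

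\subsection{Problem Definitions}

\begin{definition}
For a class $\F$ of frames, $\fsat{\F}{\Phi}$ is the set of $\F$-satisfiable $\Phi$-formulas, and $\csat{\F}{\Phi}$ is the set of $\F$-satisfiable $\Phi$-circuits.
\end{definition}

It suffices to prove lower bounds for formulas and upper bounds for circuits. Completeness refers to polynomial-time many-one reductions, and all Turing reductions run in polynomial time.

\begin{proposition}\label{prop:general}
For $\F\in\{\K,\KD,\T,\Sf,\Sd\}$, both problems are NP-hard and in PSPACE.
\end{proposition}

\begin{proof}
Both contain propositional satisfiability. Replacing each gate by its definition turns a $\Phi$-circuit into an ordinary modal circuit of linear size. Over any class of frames, satisfiability of such circuits reduces to that of ordinary modal formulas \cite[Section 3.1]{hss}. The latter is in PSPACE by \cite{lad77,hss} and, for S4.2, by \cite{sha05}. \qed
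\end{proof}

For S5 the same argument shows that both problems are always NP-complete.

\section{The Satisfiability Problem}\label{sec:sat}

The following notion governs the transitive logics.

\begin{definition}
Let $\F\in\{\Sf,\Sd\}$. A connective is \emph{$\F$-shallow} if, at every world $w$ of a finite $\F$-frame, it has the same value under any two valuations that agree at $w$ and at all final worlds.
\end{definition}

In a finite frame, $\Box\Diamond\Box\psi$ says that $\psi$ holds at all final successors. Hence $f$ is $\F$-shallow if and only if
\[
(\bar x\leftrightarrow\bar y)\wedge\Box\Diamond\Box(\bar x\leftrightarrow\bar y)\;\rightarrow\;(f(\bar x)\leftrightarrow f(\bar y))
\]
is $\F$-valid, where $\bar x\leftrightarrow\bar y$ abbreviates $\bigwedge_j(x_j\leftrightarrow y_j)$. So shallowness is decidable. For S4.2 we obtain a complete classification.

\begin{theorem}\label{thm:s42}
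Let $\Phi$ be a finite set of connectives.
\begin{itemize}
\item If all members of $\Phi$ are S4.2-shallow, then $\fsat{\Sd}{\Phi}$ and $\csat{\Sd}{\Phi}$ are NP-complete (Section~\ref{sec:np}).
\item Otherwise they are PSPACE-complete (Section~\ref{sec:pspace}).
\end{itemize}
\end{theorem}

For S4 only the second half survives.

\begin{theorem}\label{thm:s4}
\begin{itemize}
\item If a finite set $\Phi$ contains a connective that is not S4-shallow, then $\fsat{\Sf}{\Phi}$ and $\csat{\Sf}{\Phi}$ are PSPACE-complete (Section~\ref{sec:pspace}).
\item There is a set $\Phi$ of three S4-shallow connectives for which both problems are $\Sigma_2^p$-complete (Section~\ref{sec:sigma}).
\end{itemize}
\end{theorem}

Without transitivity, everything that Proposition~\ref{prop:general} permits does happen.

\begin{theorem}\label{thm:all}
For every $A\in\PSPACE$ there is a connective $f$ with the following property. For every class of frames $\F$ with $\T\subseteq\F\subseteq\K$, the problems $\fsat{\F}{f}$ and $\csat{\F}{f}$ are Turing equivalent to the disjoint union of $A$ and $\mathsf{SAT}$. Moreover, $A$ many-one reduces to both (Section~\ref{sec:all}).
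\end{theorem}

\begin{corollary}
Let $\F\in\{\K,\KD,\T\}$. The Turing degrees of the problems $\fsat{\F}{\Phi}$ are exactly the degrees of the NP-hard problems in PSPACE. If $\mathrm{P}^{\NP}\neq\PSPACE$, then there are infinitely many of them, and it is undecidable whether $\fsat{\F}{f}$ is PSPACE-complete for a given $f$.
\end{corollary}

\begin{proof}
The first claim follows from Proposition~\ref{prop:general} and Theorem~\ref{thm:all}. The second follows because the polynomial-time Turing degrees of decidable sets are dense \cite{lad75}. For the third, let $Z$ be a Turing machine, and let $A_Z$ contain the true quantified Boolean formulas $w$ such that $Z$ halts on the empty tape within $|w|$ steps. This set is PSPACE-complete if $Z$ halts, and empty otherwise. The proof of Theorem~\ref{thm:all} computes $f$ from a clocked alternating machine for $A_Z$. \qed
\end{proof}

We now prove the three theorems.

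\subsection{NP-completeness}\label{sec:np}

Let all members of $\Phi$ be S4.2-shallow. Suppose that a $\Phi$-circuit is true at a least world $r$ of a finite model $M$ with final cluster $F$. Let $M'$ be the submodel on $\{r\}\cup F$. The map $h$ that fixes $F$ and sends all other worlds to $r$ is a bounded morphism between the two frames.

We claim that every gate has the same value in $M$ and $M'$, both at $r$ and on $F$. On $F$ this is clear. At $r$ we use induction, and only a gate $f(\bar t)$ needs an argument. Pull the values of $\bar t$ in $M'$ back along $h$. The resulting valuation agrees with the values of $\bar t$ in $M$ at $r$ and on $F$. Since $f$ is shallow, the claim follows.

Now expand the circuit into an ordinary modal circuit. Keep $r$, one world of $F$, and one witness in $F$ for each $\Diamond$-gate that is true on $F$. This gives an S4.2-model of linear size, so $\csat{\Sd}{\Phi}\in\NP$.

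The same collapse shows that the value of an S4.2-shallow connective depends only on the current assignment and on the set of assignments in the final cluster. So these connectives are, up to equivalence, the Boolean combinations of variables and formulas $\Diamond\Box\pi$ with $\pi$ propositional.

\subsection{PSPACE-completeness}\label{sec:pspace}

Let $\F\in\{\Sf,\Sd\}$, and let $f\in\Phi$ not be $\F$-shallow. In this subsection, a \emph{model} is a finite S4-model, with exactly one final cluster if $\F=\Sd$. We first build a substitute for positive occurrences of $\Diamond$. We then find a way to forbid a condition at all later worlds, and use it twice in a reduction from quantified Boolean formulas.

Write $\ite(\chi,\bar x,\bar y)$ for the tuple with components $(\chi\wedge x_j)\vee(\neg\chi\wedge y_j)$. A \emph{gadget} is a model over two tuples of variables $\bar x,\bar y$ that agree at all final worlds. A world is \emph{critical} if the tuples differ there.

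A \emph{placement} of a finite quasi-order $P$ is a model $N$ together with a monotone map $\sigma\colon P\to N$. We say that $m\in P$ \emph{satisfies} a formula if $\sigma(m)$ does. A second placement of $P$ \emph{extends} the first if every $m$ satisfies the same formulas over the variables of $N$ in both.

\begin{lemma}\label{lem:combine}
Let $(N,\sigma)$ be a placement of $P$, let $\chi$ be a formula over its variables, and let $M$ be a gadget over fresh variables $\bar x,\bar y$. Let $\tau\colon P\to M$ be monotone. Suppose that no $\tau(m)$ is critical, and that $\tau(m)$ is final whenever $m$ does not satisfy $\Diamond\chi$. Then there is an extension in which $\ite(\chi,\bar x,\bar y)$ agrees with $\bar x$ at every world, and every $m$ satisfies the same formulas over $\bar x,\bar y$ as $\tau(m)$.
\end{lemma}

\begin{proof}
Let $G$ consist of the pairs $(a,b)\in M\times N$ such that
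\begin{itemize}
\item if $a$ is critical, then $b\models\chi$, and
\item if $a$ sees a critical world, then $b\models\Diamond\chi$.
\end{itemize}
Order $G$ componentwise, and read each variable from its own component. A final world sees no critical one, so $G$ contains every pair whose first component is final. In particular, $G$ has one final cluster if $M$ and $N$ do.

Both projections are bounded morphisms. To see this, let $(a,b)\in G$. If $b\le b'$, then $(a',b')\in G$ for any final $a'\ge a$. If $a\le a'$ and $a'$ is not critical, then $(a',b)\in G$. If $a\le a'$ and $a'$ is critical, then some $b'\ge b$ satisfies $\chi$, and $(a',b')\in G$.

It follows that $\chi$ holds in $G$ wherever $\bar x$ and $\bar y$ differ. The map $m\mapsto(\tau(m),\sigma(m))$ is the required placement. \qed
\end{proof}

As $f$ is not shallow, there is a gadget $M_0$ with a non-critical world $w_0$ at which $f(\bar x)$ and $f(\bar y)$ differ. Define the $\Phi$-formula
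\[
D(\chi)=f(\ite(\chi,\bar x,\bar y))\oplus f(\bar y).
\]
A \emph{positive combination} $\varphi$ is built from $\Phi$-formulas using $\wedge$, $\vee$, and $\Diamond$. Let $\varphi^D$ be the $\Phi$-formula obtained by replacing each of these diamonds by $D$, with fresh variables $\bar x,\bar y$ each time. Given a placement of $P$, we write $m\Vdash\varphi$ if $\varphi$ holds at $m$ when its $\Phi$-formulas are evaluated in the placement and its diamonds range over $P$.

\begin{lemma}\label{lem:positive}
The formula $\varphi^D\to\varphi$ is valid. Every placement has an extension in which each $m$ with $m\Vdash\varphi$ satisfies $\varphi^D$. In particular, $\varphi^D$ is satisfiable if $\varphi$ is.
\end{lemma}

\begin{proof}
If $\Diamond\chi$ fails at a world, then the two arguments of $f$ in $D(\chi)$ agree on the generated submodel. So $D(\chi)\to\Diamond\chi$ is valid, and the first claim follows by induction.

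For the second, apply Lemma~\ref{lem:combine} to $M_0$. Let $\tau(m)=w_0$ if $m$ satisfies $\Diamond\chi$, and let $\tau(m)$ be a fixed final world above $w_0$ otherwise. In the extension, every $m$ that satisfies $\Diamond\chi$ satisfies $D(\chi)$. Do this for each diamond of $\varphi$, from the inside out. For the last claim, place a model of $\varphi$ in itself. \qed
\end{proof}

For a gadget $M$, let $M^*$ consist of two copies of $M$, identified along the final worlds, and a new least world $o$. The model $M^*$ has a single tuple of variables, read as $\bar x$ in the first copy and as $\bar y$ in the second. Both copies are generated submodels. The values at $o$ may be chosen freely.

The next lemma is the core of the proof.

\begin{lemma}\label{lem:budget}
There are $\Phi$-formulas $\alpha_1(\bar z),\dots,\alpha_k(\bar z),\beta(\bar z)$, a gadget $M_1$ over $\bar z,\bar z'$, and non-critical worlds $p_1\le\dots\le p_k$ of $M_1$ such that:
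\begin{enumerate}
\item $p_j\models\alpha_j(\bar z)$ for all $j$, and $p_k\models\beta(\bar z')$;
\item no model has worlds $w_1\le\dots\le w_k\le w$ with $w_j\models\alpha_j(\bar z)$ for all $j$ and $w\models\beta(\bar z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a satisfiable $\Phi$-formula $\nu$ that is false at all final worlds. Let $\pi$ be the conjunction of literals that describes the values of $\bar x$ at $w_0$. In $M_0^*$, let $o$ satisfy $\pi$. The two copies of $w_0$ satisfy $\pi$ and disagree on $f$, so one of them disagrees with $o$. Hence, for some $c\in\{0,1\}$,
\[
\varphi=\pi\wedge(f(\bar x)\leftrightarrow c)\wedge\Diamond(\pi\wedge(f(\bar x)\leftrightarrow\neg c))
\]
is satisfiable. It is false at final worlds, because two worlds with the same valuation in one cluster satisfy the same formulas. Put $\nu=\varphi^D$.

Let $g(v)=D(v\wedge\nu)$, with one fixed choice of fresh variables for $D$. Then $g(0)$ is false everywhere, and $g(v)$ does not depend on the values of $v$ at final worlds. By the proof of Lemma~\ref{lem:positive}, $D(\nu)$ holds at some world at which the two tuples of $D$ agree. Take new variables $v,v'$ that are false at this world and true at all others. Then $g(v')$ holds at this world. Let $\bar z$ list $v$, $v'$, and all other variables of $g$. Let $\pi'$ be the conjunction of literals that describes their values at this world, and put $\eta=\pi'\wedge g(v')$.

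Consider chains of worlds that all satisfy $\eta$ and along which the value of $g(v)$ alternates. There is such a chain of length one. Their length is bounded, uniformly over all models. Indeed, $g(v)$ is a Boolean combination of variables and finitely many formulas $\Diamond\psi$. The variables are fixed by $\pi'$, and each $\Diamond\psi$ changes its value at most once along a chain.

Take a longest such chain $p_1\le\dots\le p_k$, and let $c_j$ be the value of $g(v)$ at $p_j$. Put
\[
\alpha_j=\eta\wedge(g(v)\leftrightarrow c_j),\qquad\beta=\eta\wedge(g(v)\leftrightarrow\neg c_k).
\]
Maximality gives (2).

We turn the model of this chain into the gadget $M_1$. The values of $\bar z'$ are those of $\bar z$, except for the component $v$ at non-final worlds. There this component is $0$ if $c_k=1$, and equals $v'$ if $c_k=0$. Since $v$ and $v'$ are false at each $p_j$, no $p_j$ is critical. The change preserves $\eta$ at $p_k$. It turns the value of $g(v)$ at $p_k$ into that of $g(0)$ in the first case, and into that of $g(v')$ in the second. This gives (1). \qed
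\end{proof}

\subsubsection{The reduction.}
Let $Q_1q_1\dots Q_nq_n\,\theta$ be a quantified Boolean formula, with $\theta$ in conjunctive normal form. For each of the $2n$ literals $\ell$, take a fresh tuple $\bar z_\ell$. Let $\theta'$ result from $\theta$ by replacing each literal $\ell$ by $\beta(\bar z_\ell)$. Define
\begin{align*}
\mathit{Kill}_\ell(\varphi)&=\Diamond(\alpha_1(\bar z_\ell)\wedge\Diamond(\alpha_2(\bar z_\ell)\wedge\dots\wedge\Diamond(\alpha_k(\bar z_\ell)\wedge\varphi)\dots)),\\
\Gamma_i(\varphi)&=\mathit{Kill}_{q_i}(\varphi)\circ_i\mathit{Kill}_{\neg q_i}(\varphi),
\end{align*}
where $\circ_i$ is $\wedge$ if $Q_i=\forall$ and $\vee$ if $Q_i=\exists$. Put $\psi_{n+1}=\Diamond\theta'$ and $\psi_i=\Gamma_i(\psi_{i+1})$. By transitivity, $\Diamond\psi_i\to\psi_i$ and $\psi_i\to\psi_{i+1}$ are valid.

The formula $\psi_1$ is satisfiable if and only if the quantified formula is true. For one direction, follow the diamonds in a model of $\psi_1$, and read $\mathit{Kill}_\ell$ as setting $\ell$ to false. By Lemma~\ref{lem:budget}(2), $\beta(\bar z_\ell)$ fails from then on. So every assignment reached in this way satisfies $\theta$, and we obtain a winning strategy for the existential player.

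For the other direction, take the product of $2n$ copies of $M_1^*$, one for each $\bar z_\ell$, and start at $(o,\dots,o)$. To set $\ell$ to false, move coordinate $\ell$ through $p_1,\dots,p_k$ in the first copy of $M_1$. At the end, move the coordinates of the true literals to $p_k$ in the second copy, where $\beta$ holds. A winning strategy thus shows that $\psi_1$ is true at the starting point.

As a formula, $\psi_1$ has exponential size. We use Lemma~\ref{lem:budget} again to give each $\psi_i$ a short name $S_i$. For $1\le i\le n+1$, take fresh tuples $\bar u_i,\bar u_i'$ and put
\begin{gather*}
S_i=\beta(\bar u_i'),\qquad \chi_{n+1}=\theta',\qquad \chi_i=\Gamma_i(S_{i+1})^D\quad(i\le n),\\
\bar t_i=\ite(\chi_i,\bar u_i,\bar u_i'),\qquad A_j=\textstyle\bigwedge_{i}\alpha_j(\bar t_i),\\
\Omega=\Diamond(A_1\wedge\Diamond(A_2\wedge\dots\wedge\Diamond(A_k\wedge S_1)\dots)).
\end{gather*}
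Since $k$ is a constant and $\chi_i$ does not contain $\chi_{i+1}$, the $\Phi$-formula $\Omega^D$ can be computed in polynomial time. We show that it is satisfiable if and only if $\psi_1$ is.

Suppose $\Omega^D$ is satisfiable. Then some model has a chain $w_1\le\dots\le w_k$ with $w_j\models A_j$ and $w_k\models S_1$. Let $w\ge w_k$ satisfy $S_i$. If $\Diamond\chi_i$ failed at $w$, then $\bar t_i$ would agree with $\bar u_i'$ above $w$. So $w$ would satisfy $\beta(\bar t_i)$, contrary to Lemma~\ref{lem:budget}(2). Hence $S_i\to\Diamond\chi_i$ holds everywhere above $w_k$. By downward induction on $i$ and Lemma~\ref{lem:positive}, so does $S_i\to\psi_i$. Thus $w_k\models\psi_1$.

Conversely, let $\psi_1$ hold at a least world $r$ of a model $N$. Let $P$ be $N$ with new elements $r_1<\dots<r_k$ added at the bottom. Place $P$ in $N$ by sending each $r_j$ to $r$ and fixing the rest. Let $P_i$ be the set of elements that satisfy $\psi_i$. It is downward closed and contains all $r_j$. For $i=n+1,\dots,1$ we extend the placement so that
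\begin{quote}
each $r_j$ satisfies $\alpha_j(\bar t_i)$, and $r_k$ and all elements of $P_i\cap N$ satisfy $S_i$.
\end{quote}
First we arrange that all elements of $P_i$ satisfy $\Diamond\chi_i$. For $i=n+1$ they already do. For $i\le n$, the previous step gives $m\Vdash\Gamma_i(S_{i+1})$ for all $m\in P_i$, and we apply Lemma~\ref{lem:positive}. Then we apply Lemma~\ref{lem:combine} to $\chi_i$ and to $M_1$ over $\bar u_i,\bar u_i'$. We let $\tau(r_j)=p_j$ and $\tau(m)=p_k$ for $m\in P_i\cap N$, and we send all other elements to a fixed final world above $p_k$. Lemma~\ref{lem:budget}(1) gives the displayed condition.

At the end $r_1\Vdash\Omega$, so $\Omega^D$ is satisfiable by Lemma~\ref{lem:positive}. This completes the proof of Theorem~\ref{thm:s42} and of the first part of Theorem~\ref{thm:s4}.

\subsection{$\Sigma_2^p$-completeness}\label{sec:sigma}

In S4, a shallow connective can still observe which sets of final clusters are seen by intermediate worlds. We use this to build variables of two sorts that cannot be substituted for each other.

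A \emph{key} is a pair $\bar p=(p_1,p_2)$ of formulas. It gives each world a \emph{symbol}: $0$ if $\neg p_1$ holds, $1$ if $p_1\wedge\neg p_2$ holds, and $2$ if $p_1\wedge p_2$ holds. Write $[\gamma]$ for the formula that defines symbol $\gamma$. A key is \emph{proper} if all three of these formulas are satisfiable. Two keys are \emph{equivalent} if they always give the same symbol.

All models in this subsection are finite S4-models. For nonempty $S\subseteq\{0,1,2\}$, the formula
\[
e_S=\Diamond\Box\Big(\bigvee_{\gamma\in S}[\gamma]\wedge\bigwedge_{\gamma\in S}\Diamond[\gamma]\Big)
\]
says that some final cluster above has exactly the symbols in $S$. For a family $\mathcal S$ of such sets, let $\mathit{pat}_{\mathcal S}$ say that $e_S$ holds precisely for $S\in\mathcal S$. Put $\mathcal S_L=\{\{0\},\{1\},\{2\}\}$ and $\mathcal S_B=\mathcal S_L\cup\{\{0,1\}\}$, and define the \emph{tokens}
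\[
L(\bar p)=e_{\{0,1,2\}}\wedge\Diamond\mathit{pat}_{\mathcal S_L},\qquad
B(\bar p)=e_{\{0,1,2\}}\wedge\Diamond\mathit{pat}_{\mathcal S_B}.
\]
A token is true on a downward closed set of non-final worlds, and it depends only on the values of its key at final worlds. For $L$-tokens $\lambda,\lambda'$ and $B$-tokens $b,b',b''$, consider the \emph{rules}
\begin{gather*}
\rho_1(\lambda,\lambda',b)=\Box(\lambda\to\Diamond(\lambda'\wedge\neg b)),\qquad
\rho_2(\lambda,b)=\Box(\lambda\to b),\\
\rho_3(b,b',b'')=\Box(b\to b'\vee b'').
\end{gather*}
Let $\Phi$ consist of these three connectives, whose arguments are the keys. They are shallow, and they are true at all final worlds. So inside a key, every rule can be replaced by $1$. A $\Phi$-circuit thereby becomes a Boolean combination of variables and of rules with propositional keys.

A token with an improper key is equivalent to $0$. A token $L(\bar p)$ is unchanged by any permutation of the symbols, and $B(\bar p)$ is unchanged by swapping $0$ and $1$. We make these identifications, which an NP oracle can compute. The remaining tokens are independent.

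\begin{lemma}\label{lem:tokens}
Satisfiability of a Boolean combination of variables and rules does not change if the distinct nonzero tokens are treated as variables that range over arbitrary downward closed sets.
\end{lemma}

\begin{proof}
One direction is clear. For the other, take a model with a downward closed set chosen for each token. Above all its worlds, add a final cluster that contains all assignments to the variables of the keys. For each token, with family $\mathcal S$, add a world $t$ above exactly the old worlds in its set. For each $S\in\mathcal S$, let $t$ see a new final cluster $C_S$ that contains all assignments to which the token's key gives a symbol in $S$.

For any proper key, all old worlds satisfy $e_{\{0,1,2\}}$, so they satisfy neither pattern. No final world satisfies a pattern. The world $t$ satisfies the pattern of its own token, and we check that it satisfies that of no other.

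If $t$ satisfies $\mathit{pat}_{\mathcal S_L}$ for some key, then this key is constant on each $C_S$ and takes three values. This is impossible if $C_{\{0,1\}}$ is present. So $t$ belongs to an $L$-token, and the two keys differ by a permutation.

If $t$ satisfies $\mathit{pat}_{\mathcal S_B}$ for some key, then $t$ has four clusters with four different sets of symbols. The set of $C_{\{0,1\}}$ is the union of those of $C_{\{0\}}$ and $C_{\{1\}}$. So the two keys differ at most by swapping $0$ and $1$.

Thus the tokens have the chosen values at the old worlds. They are all false at the new worlds, since $t$ does not satisfy $e_{\{0,1,2\}}$ for its own key. Hence every rule keeps its value at the old worlds. \qed
\end{proof}

From now on we treat tokens as such variables. Let $\Pi$ be a set of rules, and let $E$ be a set of $B$-tokens. Let $G(E)$ be the largest set of nonzero $B$-tokens outside $E$ that obeys the $\rho_3$-rules of $\Pi$. It can be computed by repeated deletion. Draw an edge from $(\lambda,E)$ to $(\lambda',E\cup\{b\})$ for each rule $\rho_1(\lambda,\lambda',b)\in\Pi$. Call $(\lambda,E)$ \emph{feasible} if some model of $\Pi$ has a world at which $\lambda$ is true and all of $E$ is false.

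\begin{lemma}\label{lem:feasible}
A pair is feasible if and only if every pair $(\lambda',E')$ reachable from it satisfies $\lambda'\neq0$, and $b\in G(E')$ for all $\rho_2(\lambda',b)\in\Pi$. In particular, feasibility is in coNP.
\end{lemma}

\begin{proof}
A pair reachable from a feasible one is feasible. At a world that witnesses this, the true $B$-tokens form a subset of $G(E')$. This proves necessity.

For sufficiency, take the reachable pairs as worlds, ordered by reachability. At $(\lambda',E')$, make true the tokens in $G(E')$ and the first components of all pairs reachable from it. Since $G$ reverses inclusions, every token is true on a downward closed set, and all rules of $\Pi$ hold. Finally, the second component only grows along a path, so shortest paths have polynomial length. \qed
\end{proof}

For the upper bound, guess the values of the variables and rules at the root, and let $\Pi$ be the set of true rules. Models of $\Pi$ can be joined under a new root that carries every token true in any of them. So it suffices to check that each false rule, separately, fails in some model of $\Pi$. The conditions for this are:
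\begin{itemize}
\item for $\rho_1(\lambda,\lambda',b)$, that $(\lambda,\emptyset)$ is feasible for $\Pi\cup\{\rho_2(\lambda',b)\}$;
\item for $\rho_2(\lambda,b)$, that $(\lambda,\{b\})$ is feasible;
\item for $\rho_3(b,b',b'')$, that $b\in G(\{b',b''\})$.
\end{itemize}
Hence $\csat{\Sf}{\Phi}\in\NP^{\NP}=\Sigma_2^p$.

For hardness, consider $\exists\bar x\,\forall y_1\dots y_n\,\theta$ with $\theta$ in negation normal form. Using fresh variables as keys, take tokens $\lambda_1,\dots,\lambda_{n+1}$, and a token $b_\eta$ for each literal or subformula $\eta$. Form the conjunction of
\begin{itemize}
\item $\neg\rho_2(\lambda_1,0)$ and $\rho_2(\lambda_{n+1},b_\theta)$;
\item $\rho_3(b_x,0,0)\vee\rho_3(b_{\neg x},0,0)$ for each $x$ in $\bar x$;
\item $\rho_1(\lambda_i,\lambda_{i+1},b_{y_i})$ and $\rho_1(\lambda_i,\lambda_{i+1},b_{\neg y_i})$ for each $i\le n$;
\item $\rho_3(b_{\eta\vee\eta'},b_\eta,b_{\eta'})$ for each disjunction in $\theta$;
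\item $\rho_3(b_{\eta\wedge\eta'},b_\eta,b_\eta)$ and $\rho_3(b_{\eta\wedge\eta'},b_{\eta'},b_{\eta'})$ for each conjunction in $\theta$.
\end{itemize}
By Lemma~\ref{lem:feasible}, this is satisfiable exactly if one literal of each $x$ can be excluded so that, however one literal of each $y_i$ is excluded, the remaining literals make $\theta$ true. This completes the proof of Theorem~\ref{thm:s4}.

\subsection{Every Degree Between NP and PSPACE}\label{sec:all}

The proof of Theorem~\ref{thm:all} has three parts. We first express $A$ as satisfiability of formulas of a rigid shape. We then define a supply of independent modalities inside T. Finally, we use them to build connectives for which every formula of any other shape is harmless. Satisfiability and equivalence ($\equiv$) refer to K in this subsection.

\subsubsection{Programs.}
Fix an alphabet $\Sigma$ and a number $r$. A \emph{program} consists of modal formulas $h_a(x)$ for $a\in\Sigma$, a formula $h_\varepsilon$, and a formula $\theta(x_1,\dots,x_r)$. They may contain further variables, called \emph{parameters}. For words, put $h_{au}=h_a(h_u)$. The program \emph{accepts} $(u_1,\dots,u_r)\in(\Sigma^*)^r$ if $\theta(h_{u_1},\dots,h_{u_r})$ is satisfiable.

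\begin{lemma}\label{lem:program}
For every $A\in\PSPACE$ there are $\Sigma$, $r$, and finitely many programs such that the set $L$ of tuples accepted by at least one of them satisfies $A\le_m^pL\le_T^pA$.
\end{lemma}

\begin{proof}
We use an alternating machine whose memory is a queue of fixed length over an alphabet $\Gamma$. A configuration $(s,\gamma y)$ has two successors $(s_0,y\gamma')$ and $(s_1,y\gamma')$, where the states $s_0,s_1$ and the written letter $\gamma'$ are determined by $(s,\gamma)$. A configuration \emph{survives} $0$ steps if its state is not the rejecting one. It survives $d+1$ steps if, in addition, one successor (for an existential state) or both (for a universal state) survive $d$ steps.

Let $A\subseteq\{0,1\}^*$ be decided by an alternating one-tape Turing machine within a polynomial time bound $q$ \cite{cks81}. Our machine starts in state $s_{\mathrm{in}}$ with a queue $z={\triangleright}w\#^l$. It treats the queue as a circular tape, and simulates one step of a one-tape machine in one round, whose length depends only on $|z|$. It first checks deterministically, in polynomial time, that $l\ge q(|w|)$, and loops forever if not. It then simulates exactly $|z|$ steps of the machine for $A$. It counts them by marking one cell per round, and it repeats halting configurations. Finally it rejects if the simulated path has rejected, and loops forever otherwise.

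All paths reach this last decision after the same number $\tau(z)$ of steps. We put $\tau(z)=\infty$ if the check fails. Following one path computes $\tau(z)$ in polynomial time, and
\[
(s_{\mathrm{in}},z)\text{ survives $d$ steps}\iff w\in A\text{ or }d<\tau(z).
\]

Let $J=\Gamma\cup\{\mathrm{in}\}$, $r=|J|$, and $\Sigma=(\{P,Q,E\}\cup\Gamma)\times J$. A tuple $(u_j)_{j\in J}$ is \emph{well-formed} if there is one word $P^dQzE$, with $z$ as above, such that each $u_j$ is its copy with second components $j$. Let $L$ contain all tuples that are not well-formed, and the well-formed ones for which $(s_{\mathrm{in}},z)$ survives $d$ steps. Then $L\le_T^pA$. Choosing $l=q(|w|)$ and $d=\tau(z)$ shows $A\le_m^pL$.

It remains to give the programs. With parameters we can give each world exactly one label from any finite set, and we use labels as formulas.

The words $u_j$ of the wrong form make up a regular language. Take a deterministic automaton for it, with transition function $\delta$, and use its states as labels. Let $h_a(x)=\bigvee_s(s\wedge\Diamond(\delta(s,a)\wedge x))$. Let $h_\varepsilon$ say that the label is accepting, and let $\theta$ say that the label is the initial state and $x_j$ holds. This program accepts exactly the tuples in which $u_j$ has the wrong form.

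Next, let $h_{(a,j)}(x)=a\wedge\Diamond x$, let $h_\varepsilon$ be a new label, and let $\theta=\bigvee_j(x_j\oplus x_{\mathrm{in}})$. If all $u_j$ have the same first components, then all $h_{u_j}$ coincide. Otherwise a path that spells $u_{\mathrm{in}}$ separates two of them.

The last program labels each world with a state and a letter of $\Gamma$. Let $\mathit{wr}_\gamma$ say that the machine writes $\gamma$ on this label. Let $\mathit{Loc}$ say that the state is not rejecting, and that one of the two next states (existential case) or each of them (universal case) occurs at a successor. Put $h_\varepsilon=1$ and $\theta=s_{\mathrm{in}}\wedge\bigwedge_jx_j$, and define $h_{(a,j)}(x)$ by
\[
\begin{array}{l|c|c|c|c}
&a=P&a=Q&a\in\Gamma&a=E\\\hline
j\in\Gamma&\ x\wedge\Box x\ &\ \mathit{Loc}\wedge(\mathit{wr}_j\to x)\ &\Box x&j\\
j=\mathrm{in}\ &x&x&\ a\wedge\Box x\ &1
\end{array}
\]
For a well-formed tuple with $z=z_1\dots z_n$, the resulting formula is equivalent to
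\[
s_{\mathrm{in}}\wedge\bigwedge_{i<n}\Box^iz_{i+1}\wedge\bigwedge_{\gamma\in\Gamma}\bigwedge_{i\le d}\Box^i\big(\mathit{Loc}\wedge(\mathit{wr}_\gamma\to\Box^n\gamma)\big).
\]

Suppose the machine survives $d$ steps. Take the tree of surviving choices, add one more level, and label each node with its state and first letter. A letter written at depth $i$ is at the front at depth $i+n$, so the formula holds.

Conversely, in a model of the formula, say that a world \emph{represents} $(s,y_1\dots y_n)$ if it satisfies $s\wedge\bigwedge_{i<n}\Box^iy_{i+1}$. The root represents $(s_{\mathrm{in}},z)$. If a world at depth at most $d$ represents a configuration, then its successors with a legal next state represent the corresponding next configurations. By $\mathit{Loc}$ and backward induction, a configuration represented at depth $i$ survives $d-i$ steps. \qed
\end{proof}

\subsubsection{Keyed modalities.}
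In T and KD, no variable-free formula distinguishes two worlds. We therefore mark paths with the symbols of a key, as defined in Section~\ref{sec:sigma}. The key is an argument of our connectives, so it may be an arbitrary formula of the fragment.

Let $I$ be a finite set of indices. Choose $m\ge10$ and distinct words $c^i=c^i_2\dots c^i_{m-2}$ over $\{0,1,2\}$, one for each $i\in I$. Each begins with $0120210$ and has no two equal adjacent letters. Given a key, an \emph{$i$-path from $u$} is a path $u,v_0,\dots,v_m$ such that
\begin{itemize}
\item $v_j$ and $v_{j+1}$ have different symbols, for $0\le j<m$;
\item $v_j$ has symbol $c^i_j$, for $2\le j\le m-2$;
\item every successor of $v_j$ has symbol $c^i_j$ or $c^i_{j+1}$, for $2\le j\le7$.
\end{itemize}
There is a modal formula $\dia{i}_{\bar p}\,x$ which says that some $i$-path for $\bar p$ from the current world ends in a world satisfying $x$. We write $[i]_{\bar p}$ for its dual. The \emph{keyed formulas} are built from variables with Boolean operations and $\dia{i}_{\bar s}\,t$, where $t$ and both components of $\bar s$ are keyed formulas. From now on all keys consist of keyed formulas.

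A \emph{selection structure} is a set $W$ with a valuation and with a binary relation $R_{i,\kappa}$ for each $i\in I$ and each map $\kappa\colon W\to\{0,1,2\}$. We require $R_{i,\kappa}=\emptyset$ unless $\kappa$ is onto. We evaluate $\dia{i}_{\bar s}$ as the diamond of $R_{i,\kappa}$, where $\kappa$ gives the symbols of $\bar s$. Through its $i$-paths, every Kripke model is a selection structure with the same truth values. The converse also holds.

\begin{lemma}\label{lem:cover}
For every world $w$ of a selection structure, some world of a reflexive Kripke model satisfies the same keyed formulas as $w$.
\end{lemma}

\begin{proof}
We build a tree whose nodes are labeled with elements of $W$. Nodes are \emph{main nodes} or \emph{hubs}, and the root is a main node labeled $w$. Every main node has one hub as a child, with the same label.

Let $g_0$ be a hub with label $y$. For all $i$, $\kappa$, and $y'$ with $y\,R_{i,\kappa}\,y'$, attach to it a path $g_1,\dots,g_m$ of new main nodes, with $g_m$ labeled $y'$. Choose the other labels so that, under $\kappa$, consecutive nodes of $g_0,\dots,g_m$ have different symbols and $g_j$ has symbol $c^i_j$ for $2\le j\le m-2$. This is possible because $\kappa$ takes three values. For $2\le j\le7$ and every $z\in W$ with $\kappa(z)=c^i_j$, give $g_j$ a further main child labeled $z$. Finally, add a loop at every node, and let each node inherit the valuation of its label.

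Let $\kappa'\colon W\to\{0,1,2\}$ be any map, and give each node the $\kappa'$-value of its label as its symbol. We claim that the labels of the endpoints of $i'$-paths from a node $u$ are exactly the $R_{i',\kappa'}$-successors of the label of $u$. The lemma then follows by induction on keyed formulas.

Every node has exactly one hub among its successors, and this hub has the node's label. The paths attached to it for $(i',\kappa')$ give $i'$-paths from the node. This proves one inclusion.

Conversely, let $u,v_0,\dots,v_m$ be an $i'$-path. The label changes at each step after $v_0$, so these $m$ steps use no loop and enter no hub. The only such paths of length $m$ are the attached paths $g_0,\dots,g_m$. So $v_0$ is the hub seen by $u$, and the path was attached for some $(i,\kappa)$.

Let $z\in W$ and $\gamma=\kappa(z)$. For each $\gamma'\ne\gamma$, the pair $\gamma\gamma'$ occurs in $0120210$, say at positions $j$ and $j+1$. Then $g_j$ has a child labeled $z$, so $\kappa'(z)\in\{\gamma,\gamma'\}$. There are two choices of $\gamma'$, and therefore $\kappa'(z)=\gamma$. Thus $\kappa'=\kappa$, and then also $i'=i$. \qed
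\end{proof}

In particular, a keyed formula is K-satisfiable if and only if it is T-satisfiable. Let $U$ be the canonical model of K. Every satisfiable set of formulas holds at one of its worlds.

\begin{lemma}\label{lem:glue}
Choose truth values for the variables. For each index $i$ and each proper key $\bar s$, choose a set $P_{i,\bar s}\subseteq U$, the same set for equivalent keys. Then some world of $U$ has the chosen values and, for all $i$, proper $\bar s$, and keyed $t$, satisfies $\dia{i}_{\bar s}\,t$ if and only if some member of $P_{i,\bar s}$ satisfies $t$.
\end{lemma}

\begin{proof}
View $U$ as a selection structure, and add a world $w$ with the chosen values. Let $\kappa$ be a map on $U\cup\{w\}$. Old worlds keep the successors that they had for the restriction of $\kappa$ to $U$. If this restriction gives the symbols of a proper key $\bar s$, then the $R_{i,\kappa}$-successors of $w$ are the members of $P_{i,\bar s}$. Otherwise $w$ has none. This is well defined, because inequivalent keys differ on $U$. Old worlds keep their truth values, so $w$ behaves as required. Now apply Lemma~\ref{lem:cover}. \qed
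\end{proof}

\subsubsection{The connectives.}
Take the programs from Lemma~\ref{lem:program} and number them. We write $h_{j,a}$ and $\theta_j$ for the formulas of program $j$. The \emph{modes} are $\mathit{free}$, $\mathit{test}$, and the numbers of the programs. Let $I$ be the disjoint union of the modes, the parameters, the set $\Sigma\cup\{\varepsilon,\alpha\}$, the set $\{1,\dots,r\}\times\{0,1\}$, and four indices $\mathit{run},\mathit{cmp},\mathit{err},\mathit{bad}$.

Every formula below has a key $\bar p$ as an additional argument and uses it in all its modalities. We omit the key when it is clear. For a mode $c$, let
\[
\mu_c=\dia{c}1\wedge\bigwedge_{\text{modes }c'\neq c}\neg\dia{c'}1.
\]
For a formula $\psi$ of program $j$, obtain $\psi^{(j)}$ by replacing each parameter $q$ by $\dia{q}1$ and each $\Diamond\chi$ by $\dia{\mathit{run}}(\mu_j\wedge\chi)$. For $g\in\Sigma\cup\{\varepsilon,\alpha\}$ and $a\in\Sigma$, define
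\begin{align*}
N_g(x_1,\dots,x_n)&=\dia{g}\bigwedge_{l\le n}\big([l,1]x_l\wedge[l,0]\neg x_l\big),\\
\Err(x)&=\mu_{\mathit{test}}\wedge\big(x\oplus[\mathit{cmp}](\mu_{\mathit{free}}\to\neg x)\big),\\
f_a(x)&=(\mu_{\mathit{free}}\wedge N_a(x))\vee\bigvee_j\big(\mu_j\wedge h_{j,a}(x)^{(j)}\big)\\
&\quad\vee\Big(\mu_{\mathit{test}}\wedge\big([\mathit{cmp}](\mu_{\mathit{free}}\to\neg N_a(x))\oplus\dia{\mathit{err}}\Err(x)\big)\Big),\\
\Bad(\bar x)&=\bigvee_{l\le r}\Err(x_l)\vee\bigvee_j\big(\mu_j\wedge\theta_j(\bar x)^{(j)}\big),\\
f_\alpha(\bar x)&=\dia{\mathit{bad}}\Bad(\bar x)\wedge N_\alpha(\bar x).
\end{align*}
Here $\bar x=(x_1,\dots,x_r)$. The connective $f_\varepsilon$ is defined like $f_a$, but without the argument $x$ and without the summand $\dia{\mathit{err}}\Err(x)$. Let $\Phi$ consist of all the $f_g$. Every $\Phi$-formula is a keyed formula, so its satisfiability is the same for all classes $\F$ between T and K.

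For a key $\bar s$, define the \emph{word formulas} $W_\varepsilon=f_\varepsilon$ and $W_{au}=f_a(W_u)$, with key $\bar s$ throughout. The purpose of $\Err$ is to recognize them. Since the modes exclude each other,
\begin{equation}\label{eq:err}
\Err(f_\varepsilon)\equiv0,\qquad\Err(f_a(x))\equiv\mu_{\mathit{test}}\wedge\dia{\mathit{err}}\Err(x).
\end{equation}

An \emph{atom} is a variable or a $\Phi$-formula $f_g(\bar s;\bar t)$, where $\bar s$ is the key. Every $\Phi$-formula is a Boolean combination of its outermost atoms. Two atoms are \emph{congruent} if they are the same variable, or if they have the same $g$, equivalent keys, and equivalent arguments. An atom is \emph{dead} if its key is improper, or if $g=\alpha$ and $\Bad(\bar s;\bar t)$ is unsatisfiable. All other atoms are \emph{live}. An \emph{$\bar s$-letter} is an atom with $g\ne\alpha$ whose key is equivalent to $\bar s$.

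An assignment to a finite set of atoms is \emph{admissible} if it is $0$ on dead atoms and agrees on congruent ones. Every world induces an admissible assignment. There are no other constraints.

\begin{lemma}\label{lem:free}
Let $\sigma$ be an admissible assignment.
\begin{enumerate}
\item Some world realizes $\sigma$ and is in mode $\mathit{free}$ for every proper key.
\item Let $\bar s$ be proper and $Y\subseteq U$. Some world realizes $\sigma$ on all atoms other than the $\bar s$-letters and, for the key $\bar s$, is in mode $\mathit{test}$, satisfies $\neg\dia{\mathit{err}}1$, and satisfies $\dia{\mathit{cmp}}t$ exactly if some member of $Y$ satisfies $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_g(\bar s';\bar t)$ be an atom with value $1$. Apply Lemma~\ref{lem:glue}, taking as $P_{(l,b),\bar s'}$ the set of all worlds at which $t_l$ has value $b$. We get a world $y$ that satisfies $\bigwedge_l([l,1]t'_l\wedge[l,0]\neg t'_l)$ for the key $\bar s'$ if and only if $t'_l\equiv t_l$ for all $l$.

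Now apply Lemma~\ref{lem:glue} again. Let $P_{g,\bar s'}$ consist of the worlds $y$ just obtained for atoms with connective $f_g$ and key equivalent to $\bar s'$. Let $P_{\mathit{bad},\bar s'}=U$ for all proper keys, and take the values of the variables from $\sigma$. For each live atom $f_g(\bar s';\bar t)$, the formula $N_g(\bar s';\bar t)$ then has the value prescribed by $\sigma$. So does the atom itself, if $g=\alpha$ or the mode for $\bar s'$ is $\mathit{free}$.

The modes and the sets for $\mathit{cmp}$ and $\mathit{err}$ can still be chosen separately for each class of keys. For (1), choose mode $\mathit{free}$ everywhere. For (2), choose instead mode $\mathit{test}$ for $\bar s$, with $P_{\mathit{cmp},\bar s}=Y$ and $P_{\mathit{err},\bar s}=\emptyset$. \qed
\end{proof}

\begin{lemma}\label{lem:words}
Let $\bar s$ be proper and let $t$ be a $\Phi$-formula. Then $\Err(\bar s;t)$ is unsatisfiable if and only if $t\equiv W_u$ for some word $u$. In that case $t$ is equivalent to one of its outermost atoms. This atom is an $\bar s$-letter, and it is either $f_\varepsilon$ or of the form $f_a(t')$ with $t'$ again equivalent to a word formula.
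\end{lemma}

\begin{proof}
By (\ref{eq:err}), $\Err(W_u)\equiv0$. For the rest we use induction on $t$. Suppose $\Err(t)$ is unsatisfiable. Write $t$ as a Boolean function $C$ of the congruence classes of its live outermost atoms.

Let $\sigma,\sigma'$ be two assignments to these classes, and let $\downarrow$ denote NOR, applied componentwise. Realize $\sigma$ and $\sigma'$ at worlds $y$ and $y'$ by Lemma~\ref{lem:free}(1). Apply Lemma~\ref{lem:free}(2) to $\sigma\downarrow\sigma'$ and $Y=\{y,y'\}$. At the resulting world the $\bar s$-letters also take their values from $\sigma\downarrow\sigma'$, by their definition in mode $\mathit{test}$. As $\Err(t)$ is false there,
\[
C(\sigma\downarrow\sigma')=C(\sigma)\downarrow C(\sigma').
\]
NOR generates all Boolean operations. So $C$ is a homomorphism from a finite power of the two-element Boolean algebra to that algebra, and hence a projection. Thus $t$ is equivalent to a live outermost atom.

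This atom is an $\bar s$-letter. Otherwise Lemma~\ref{lem:free}(2), with $Y=\emptyset$ and the all-zero assignment, would satisfy $\Err(t)$. If the atom is $f_\varepsilon$, we are done. If it is $f_a(t')$, then $\Err(t')$ is unsatisfiable by (\ref{eq:err}) and Lemma~\ref{lem:glue}, and the induction hypothesis applies. \qed
\end{proof}

\begin{lemma}\label{lem:dead}
Let $\bar s$ be proper. If some $t_l$ is not equivalent to a word formula with key $\bar s$, then $f_\alpha(\bar s;\bar t)$ is live. If $t_l\equiv W_{u_l}$ for all $l$, then it is live if and only if $(u_1,\dots,u_r)\in L$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:words}. In the second case all $\Err(t_l)$ are unsatisfiable. By induction on $u$, the formulas $W_u$ and $h_{j,u}^{(j)}$ agree at all worlds in mode $j$. So it remains to see that $\mu_j\wedge\psi^{(j)}$ is satisfiable if and only if $\psi$ is, for a formula $\psi$ in the parameters.

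From left to right, take the worlds in mode $j$, join them by $\mathit{run}$-paths, and read each parameter $q$ from $\dia{q}1$. From right to left, take a finite tree model of $\psi$, and apply Lemma~\ref{lem:glue} to its nodes from the leaves to the root. \qed
\end{proof}

\subsubsection{The complexity of the fragment.}
Let the key consist of two variables. By Lemmas~\ref{lem:free} and~\ref{lem:dead}, the formula $f_\alpha(W_{u_1},\dots,W_{u_r})$ is satisfiable if and only if $(u_1,\dots,u_r)\in L$. It has linear size, so $A$ many-one reduces to $\fsat{\F}{\Phi}$. So does $\mathsf{SAT}$.

For the upper bound, we process the atom gates of a circuit in topological order, and determine which are dead and which are congruent. By Lemma~\ref{lem:free}(1), a Boolean combination of processed atoms is satisfiable if and only if an admissible assignment satisfies it. This is one query to $\mathsf{SAT}$.

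With such queries we decide, for the next atom, whether its key is proper and to which earlier atoms it is congruent. If it is an $f_\alpha$-atom with a proper key, we use Lemma~\ref{lem:words} to test whether each argument is equivalent to a word formula, and to read off the word. Each letter leads to an earlier gate, so the words are no longer than the circuit. By Lemma~\ref{lem:dead}, at most one query to $L$ then decides whether the atom is dead. A last query to $\mathsf{SAT}$ decides the output gate. Hence $\csat{\F}{\Phi}$ Turing reduces to $A$ and $\mathsf{SAT}$.

Finally, we merge $\Phi$ into the single connective $f=\bigwedge_g(z_g\to f_g)$, with new arguments $z_g$. It is a $\Phi$-formula, so the upper bound applies to it. Each $f_g$ is obtained from $f$ by substituting constants, so the lower bound applies too. This proves Theorem~\ref{thm:all}.

\section{The Validity Problem}\label{sec:val}

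Our fragments contain negation, so validity is equivalent to the complement of satisfiability. Over S4.2, validity is therefore coNP-complete if all connectives are shallow, and PSPACE-complete otherwise. Over S4 it is PSPACE-complete as soon as one connective is not shallow, and it is $\Pi_2^p$-complete for the connectives of Section~\ref{sec:sigma}. Over K, KD, and T it takes every Turing degree between NP and PSPACE.

\section{Conclusion and Further Research}\label{sec:concl}

We determined the complexity of Boolean logic with any finite set of modal connectives over S4.2, and the exact range of Turing degrees of these problems over K, KD, and T. For the latter logics, the finite classifications of \cite{hss} cannot be extended to arbitrary connectives unless $\mathrm{P}^{\NP}=\PSPACE$.

Our treatment of S4 is incomplete: we have not classified the sets of shallow connectives, and we do not know which degrees they realize. We have also not treated K4, or the fragments of S4.2 that lack some Boolean connectives. It would be interesting to know whether Theorem~\ref{thm:all} holds with a unary connective, and which modal depth it needs.

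\end{document}
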